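\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tK}{\widetilde K}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
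\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Steinberg homology and unital matrices]{Steinberg homology, unital matrices, and a local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a real quadratic field and $\Gamma$ a subgroup of finite index in $\GL_2(\Z)$. Comparing the Steinberg modules of $\Q^2$ and $E^2$ gives a map $\psi_{\Gamma,E}$ into the cuspidal Steinberg homology of $\Gamma$. For congruence subgroups, Ash and Yasaki showed under GRH that its cokernel is finite, and they bounded the cokernel for $\Gamma_0(N)$.

We determine the cokernel exactly and unconditionally for every $\Gamma$, congruence or not. We also determine the subgroup of $\Gamma$ generated by the matrices with a fixed point in $E\setminus\Q$, and the homology classes represented by a single such matrix. These results follow from a local-global principle for cosets of the group generated by the unipotent elements of $\Gamma(N)$.

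The same method shows that the cokernel is finite for thin groups with a cusp and for Bianchi groups, and that the toral periods from a single field detect cusp forms of every even weight.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine how much of a modular group, and of its homology, is generated by the closed geodesics that belong to one real quadratic field $E$. Following Ash and Yasaki \cite{AY}, call a matrix in $\GL_2(\Z)$ \emph{unital} if it fixes some $\beta\in E\setminus\Q$. For a subgroup $\Gamma\subset\GL_2(\Z)$, let $\tK(\Gamma,E)$ be the subgroup generated by its unital elements. The stabilizer of $\beta$ in $\Gamma$ is cyclic modulo $\pm I$. Let $\gamma_\beta$ be a generator, chosen when nontrivial so that $\beta$ is its attracting fixed point. The corresponding closed geodesic is called a toral cycle.

The homological form of the question comes from \cite{A,AY}. For a commutative ring $R$ there is an exact sequence of Steinberg modules
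\begin{equation}\label{seq}
0\to\St(\Q^2;R)\to\St(E^2;R)\to C\to0 .
\end{equation}
Let $\psi_{\Gamma,E}\colon H_1(\Gamma,C)\to H_0(\Gamma,\St(\Q^2;R))$ be the negative of the connecting map. Its image is spanned by the modular symbols $z_\beta=[e,\gamma_\beta e]_\Gamma$, where $e=(1:0)$, and it lies in the cuspidal part $H_0^\cusp(\Gamma,\St(\Q^2;R))$. The \emph{cokernel} of $\psi_{\Gamma,E}$ will always be taken inside the cuspidal part.

Assuming GRH, Ash and Yasaki proved that for $R=\Z$ the cokernel is finite for congruence subgroups, is zero for $\Gamma_1(N)$, and is a quotient of an explicit group for $\Gamma_0(N)$ \cite[Theorems 8.4, 9.3, 11.2]{AY}. They conjectured that the same is true without GRH, which they use through a theorem of Lenstra on primitive roots \cite{L}. They left open the exact cokernel. They also left open the structure of $\tK(\Gamma,E)$, because their argument needs the triangular matrices as extra generators. A proof of the Riemann hypothesis for Dedekind zeta functions has recently been announced \cite{O}. It would make the theorems of \cite{AY} unconditional, but those theorems do not answer these two questions or cover noncongruence subgroups. We do not use it.

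Our answers are expressed by one congruence condition.

\begin{definition}\label{adm}
Let $N\ge1$ and $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\GL_2(\Z)$, and put $m=\gcd(N,b,c,a-d)$. We call $\gamma$ \emph{$N$-admissible} if some unit $\eta\in\cO_E^\times$ satisfies
\[
\det\gamma=\Nm\eta\qquad\text{and}\qquad\tr\gamma\equiv\Tr\eta\pmod{Nm}.
\]
Let $U(N)$ be the group generated by the unipotent elements of $\Gamma(N)$.
\end{definition}

The group $U(N)$ is normal in $\GL_2(\Z)$, and it has infinite index for $N\ge6$. Every subgroup of finite index contains $U(N)$ for some $N$. We prove the following, all unconditionally.

\begin{itemize}
\item The coset $\gamma U(N)$ contains a unital matrix if and only if $\gamma\Gamma(N)$ does, and this happens if and only if $\gamma$ is $N$-admissible (Theorem~\ref{LG}).
\item If $\Gamma\supset U(N)$, then $\tK(\Gamma,E)$ is generated by the $N$-admissible elements of $\Gamma$, and it contains $\Gamma\cap\Gamma(N)$. This determines the cokernel of $\psi_{\Gamma,E}$, and also the set of classes $z_\beta$ (Theorem~\ref{main}).
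\item The groups $\Gamma(N)$ and $\Gamma_1(N)$ are generated by unital matrices, and each of their integral cuspidal homology classes is a single $z_\beta$. For $\Gamma_0(N)$ the upper bound of \cite{AY} is the exact cokernel (Section~\ref{standard}).
\item If $\Gamma$ merely contains two noncommuting unipotent matrices, then $\tK(\Gamma,E)$ still has finite index in $\Gamma$ (Theorem~\ref{thin}).
\item For $\Gamma$ of finite index in $\SL_2(\Z)$, the toral cycles of $E$ span the complex homology in every even weight (Theorem~\ref{weights}). In \cite[Theorem 12.7]{AY} this is shown under GRH for compact congruence curves in weight $2$.
\item For any quadratic extension $E/F$ of number fields that is not a CM extension, $\tK(\Gamma,E)$ has finite index in every $\Gamma$ of finite index in $\SL_2(\cO_F)$ (Theorem~\ref{fields}).
\end{itemize}

For general thin groups, and for $F\ne\Q$, we prove that the index is finite but do not compute it. We prove nothing about groups without unipotent elements.

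As in \cite{AY}, we multiply a matrix by unipotent matrices until its trace is the trace of a unit. In place of a prime with a prescribed primitive root we use prime powers. This device is taken from the work of Morgan, Rapinchuk and Sury on bounded generation \cite{MRS}. It must be combined here with two further arguments: one absorbs a genus-theoretic sign with an inert prime, and the other writes unipotent matrices as products of unital ones. Cusps with prime power denominator are also studied by He and Yan \cite{HY}, who treat a fixed prime and finite abelian covers by means of the congruence subgroup property. When all real quadratic fields are allowed together, the statement about higher weights is due to Katok \cite{Ka} and to Goldman and Millson \cite{GM}. See \cite{BS} for an integral refinement of their result.

Section~\ref{prelim} expresses the cokernel in group-theoretic terms. Sections~\ref{unital} and~\ref{dirichlet} prove the local-global principle. Sections~\ref{image} and~\ref{standard} compute the cokernel and compare it with the tables of \cite{AY}. Sections~\ref{periods} and~\ref{other} contain the last three results above.

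\section{Preliminaries on Steinberg homology and the map \texorpdfstring{$\psi$}{psi}}\label{prelim}

In this section $F\subset E$ is any extension of fields and $\Gamma\subset\GL_2(F)$ is any subgroup. The module $\St(F^2;R)$ is the kernel of the degree map $R[\PP^1(F)]\to R$. The modular symbol $[v,w]$ is the divisor $(w)-(v)$, and $[v,w]_\Gamma$ is its class in the coinvariants. The cuspidal homology $H_0^\cusp(\Gamma,\St(F^2;R))$ is the kernel of the map from $H_0(\Gamma,\St(F^2;R))$ to $H_0(\Gamma,R[\PP^1(F)])$. Define $\psi_{\Gamma,E}$ by \eqref{seq}, with $F$ in place of $\Q$.

Put $\Omega=\PP^1(E)\setminus\PP^1(F)$. Let $\tK(\Gamma,E)$ be generated by the elements of $\Gamma$ with a fixed point in $\Omega$, and let $\cP(\Gamma)$ be generated by those with a fixed point in $\PP^1(F)$. Both subgroups are normal in $\Gamma$. The next lemma sharpens \cite[Corollary 3.6 and Theorem 5.9]{AY}.

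\begin{lemma}\label{coker}
The map $\Psi(\gamma)=[e,\gamma e]_\Gamma$ induces an isomorphism
\[
(\Gamma/\cP(\Gamma))^\ab\otimes R\simeq H_0^\cusp(\Gamma,\St(F^2;R)).
\]
The cokernel of $\psi_{\Gamma,E}$ is isomorphic to $\bigl(\Gamma/\cP(\Gamma)\tK(\Gamma,E)\bigr)^\ab\otimes R$.
\end{lemma}

\begin{proof}
Restricting divisors to $\Omega$ identifies $C$ with $R[\Omega]$. There is a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&\St(F^2;R)&\to&\St(E^2;R)&\to&R[\Omega]&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&\St(F^2;R)&\to&R[\PP^1(F)]&\to&R&\to&0
\end{array}
\]
in which the middle arrow restricts a divisor to $\PP^1(F)$ and the right arrow is $-\deg$. The connecting map of the bottom row sends $\gamma\otimes1\in\Gamma^\ab\otimes R=H_1(\Gamma,R)$ to $\Psi(\gamma)$, up to a fixed sign. By exactness its image is the cuspidal homology, and its kernel is the image of $H_1(\Gamma,R[\PP^1(F)])$.

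For any $\Gamma$-set $X$, Shapiro's lemma shows that the image of $H_1(\Gamma,R[X])$ in $\Gamma^\ab\otimes R$ is spanned by the elements with a fixed point in $X$. Taking $X=\PP^1(F)$ gives the first assertion. Taking $X=\Omega$ and using the diagram gives the second.
\end{proof}

\section{Unital matrices}\label{unital}

Until Section~\ref{other}, $F=\Q$ and $E$ is a real quadratic field with discriminant $D$ and quadratic character $\chi$. For a unit $\eta$ of $E$ put $f_\eta(X)=X^2-(\Tr\eta)X+\Nm\eta$. The unital matrices are $\pm I$ and the matrices with characteristic polynomial $f_\eta$ for a unit $\eta\ne\pm1$. We call a unital matrix \emph{primitive} if it is not of the form $\pm\delta^j$ with $\delta\in\GL_2(\Z)$ and $j\ge2$. Write
\[
u_+(x)=\mat{1&x\\0&1},\qquad u_-(y)=\mat{1&0\\y&1}.
\]
The letters $a,b,c,d,m$ are attached to a matrix $\gamma$ as in Definition~\ref{adm}.

\begin{lemma}\label{unip}
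If $\Gamma$ contains $u_+(x)$ and $u_-(x)$ for all $x\in N\Z$, then so does $\tK(\Gamma,E)$.
\end{lemma}

\begin{proof}
Fix a nonzero $y\in N\Z$. Choose a unit $\eta$ of norm $1$ and infinite order with $\eta\equiv1\pmod{Ny}$, and put $x_k=(\eta^k+\eta^{-k}-2)/y\in N\Z$. For $k\ge1$ the matrix $u_-(y)u_+(x_k)$ has determinant $1$ and trace $\Tr\eta^k$, so it is unital. Hence $u_+(x_k)=u_-(y)^{-1}$ in $\Gamma/\tK(\Gamma,E)$ for all $k\ge1$.

Multiply the minimal polynomial of $\eta$ over $\Q$ by $\pm(X-1)$. This gives a polynomial $1-\sum_{k\ge1}n_kX^k\in\Z[X]$ that vanishes at $1$, $\eta$ and $\eta^{-1}$. Thus $\sum n_k=1$ and $\sum n_kx_k=0$. In $\Gamma/\tK(\Gamma,E)$ we obtain
\[
I=\prod_k u_+(x_k)^{n_k}=u_-(y)^{-1}.
\]
The proof for $u_+(y)$ is symmetric.
\end{proof}

\begin{lemma}\label{inv}
The integer $m$ and the class of $\tr\gamma$ modulo $Nm$ are invariant under conjugation in $\GL_2(\Z)$ and constant on the coset $\gamma\Gamma(N)$. Hence the same is true of $N$-admissibility.
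\end{lemma}

\begin{proof}
The claim about $m$ holds because $m$ is the largest divisor of $N$ modulo which $\gamma$ is scalar. Write $\gamma=aI+mY$ with $Y$ integral. If $I+NX\in\Gamma(N)$, then $\det(I+NX)=1$ forces $N\mid\tr X$. So
\[
\tr(\gamma(I+NX))-\tr\gamma=N\bigl(a\tr X+m\tr(YX)\bigr)\equiv0\pmod{Nm}.\qedhere
\]
\end{proof}

Say that $\gamma$ is \emph{$N$-reduced} if $a$ is prime to $N$ and $c=mc_1$, where $c_1$ is nonzero and prime to $N$.

\begin{lemma}\label{reduce}
Every $\gamma\in\GL_2(\Z)$ is conjugate under $\SL_2(\Z)$ to a matrix satisfying
\begin{equation}\label{prered}
a\ne0,\qquad\gcd(a,N)=1,\qquad\gcd(c,N)=m .
\end{equation}
If $\gamma$ satisfies \eqref{prered}, then $u_-(y)\gamma$ is $N$-reduced for infinitely many $y\in N\Z$.
\end{lemma}

\begin{proof}
The matrices $\pm I$ satisfy \eqref{prered}, so suppose $\gamma\neq\pm I$. If $h\in\SL_2(\Z)$ has first column $(X,Y)$, the lower left entry of $h^{-1}\gamma h$ is $cX^2+(d-a)XY-bY^2$. This form is $\gcd(b,c,a-d)$ times a primitive form, and a primitive form takes a value prime to $N$ at some primitive vector. So we may assume $\gcd(c,N)=m$. Conjugation by $u_+(j)$ keeps $c$ and replaces $a$ by $a+jc$. Since $\gcd(a,c)=1$, we can make this nonzero and prime to $N$.

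The lower left entry of $u_-(Nj)\gamma$ is $m(c/m+jaN/m)$. Under \eqref{prered} the integers $c/m$ and $aN/m$ are coprime and the second is nonzero. So the bracket is nonzero and prime to $N$ for infinitely many $j$.
\end{proof}

Note that for $N\ge2$ every element of $\Gamma(N)$ satisfies \eqref{prered}.

\begin{lemma}\label{inert}
Let $\eta\in\cO_E^\times$ and $L\ge1$. There are infinitely many primes $\ell$, inert in $E$, such that $\eta^k$ is congruent to a rational integer modulo $\ell$ for some positive $k\equiv1\pmod L$.
\end{lemma}

\begin{proof}
We may assume $2D\mid L$. It suffices to find $\ell$, and $j$ prime to $L$, such that $\eta^j$ lies in the subfield $\F_\ell$ of $\cO_E/\ell$, since we can then take $k$ to be a multiple of $j$. For $\xi\in\cO_E$ we have $\xi^{\ell+1}\equiv\Nm\xi\pmod\ell$. Hence $\xi^{(\ell+1)/2}\in\F_\ell$ whenever $\Nm\xi$ is a square modulo $\ell$.

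Suppose first that $D$ has a prime factor $p\ge5$. Take $\ell$ congruent modulo $p$ to a nonresidue other than $-1$, and congruent to $1$ modulo $8$ and modulo the other odd primes dividing $L$. If $D$ is $8$ or $24$, take $\ell\equiv5\pmod8$ and $\ell\equiv1$ modulo the odd primes dividing $L$. In both cases $\chi(\ell)=-1$, the number $\Nm\eta=\pm1$ is a square modulo $\ell$, and $j=(\ell+1)/2$ is prime to $L$.

The only remaining case is $D=12$. Take $\ell\equiv3\pmod8$ and $\ell\equiv1$ modulo the odd primes dividing $L$. Then $\chi(\ell)=-1$ and $j=(\ell+1)/4$ is prime to $L$. The fundamental unit is $\xi^2/2$ with $\xi=1+\sqrt3$, and $\Nm\xi=-2$ is a square modulo $\ell$. So the $j$-th power of every unit lies in $\F_\ell$.
\end{proof}

\section{Application of Dirichlet's theorem}\label{dirichlet}

\begin{theorem}\label{key}
Let $\gamma$ be $N$-admissible and $N$-reduced. There are infinitely many $x\in N\Z$, for each of them infinitely many $y\in N\Z$, and for each such pair infinitely many $z\in N\Z$, such that
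\[
u_-(y)\,u_+(x)\,\gamma\,u_+(z)
\]
is unital and primitive.
\end{theorem}

\begin{proof}
Write $c=mc_1$, and let $\eta$ be as in Definition~\ref{adm}. We may replace $\eta$ by any unit of the same norm that is congruent to it modulo $N^2$. In particular we may assume that $\eta$ has infinite order.

\emph{Step 1: an auxiliary modulus.}
Apply Lemma~\ref{inert} with an even multiple of the order of $\eta$ modulo $N^2$. After replacing $\eta$ by a power, we get an inert prime $\ell\nmid Nc$ modulo which $f_\eta$ has a root. Choose $c_2\equiv c_1\pmod N$ prime to $ND$. Put $r_0=1$ if $\chi(c_2)=1$, and $r_0=\ell$ otherwise. Choose a prime $p\nmid Nc\ell$ with $r_0p\equiv c_2\pmod{ND}$. Then $\chi(p)=1$, so $f_\eta$ has a root modulo $p$. Thus $r=r_0p$ is prime to $Nc$, and
\[
r\equiv c_1\pmod N,\qquad f_\eta(a_0)\equiv0\pmod r
\]
for some integer $a_0$. This integer is prime to $r$ because $f_\eta(0)=\pm1$.

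\emph{Step 2: the choice of primes.}
Let $L$ be an even multiple of $\varphi(N|c|r)$ such that $\eta^L\equiv1\pmod{N^2r}$. Since $a$ is prime to $Nc$, there are distinct primes $q_+,q_-$, not dividing $NDLcr$, with
\[
\pm q_\pm\equiv a\pmod{Nc},\qquad\pm q_\pm\equiv a_0\pmod r .
\]
Next choose a prime $g\nmid r$ such that
\[
g\equiv-1\pmod{4NDL},\qquad -g\text{ is a primitive root modulo $q_+^2$ and modulo $q_-^2$}.
\]
As $E$ is real, $\chi(g)=\chi(-1)=1$. So we can fix an embedding $\cO_E\to\Z_g$. Since $g\equiv3\pmod4$, quadratic reciprocity gives
\[
\Bigl(\frac{q_\pm}{g}\Bigr)=\Bigl(\frac{-g}{q_\pm}\Bigr)=-1 .
\]
Thus $q_+$ is a nonsquare and $-q_-$ is a square modulo $g$. Let $\alpha$ be whichever of $q_+$ and $-q_-$ makes $\alpha/\eta$ a square in $\Z_g^\times$.

\emph{Step 3: the upper left entry.}
The closure $W$ of $\langle\eta^L\rangle$ in $\Z_g^\times$ is infinite, so it contains $1+g^s\Z_g$ for some $s\ge1$. The integer $\nu=g^{s-1}(g-1)/2$ is prime to $L$, because $g$ and $(g-1)/2$ are both congruent to $-1$ modulo $L$. Let $\lambda$ be any of the infinitely many positive multiples of $\nu$ with $\lambda\equiv1\pmod L$, and put $a'=\alpha^\lambda$. Then
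\[
a'\equiv a\pmod{Nc},\qquad a'\equiv a_0\pmod r .
\]
Because $\alpha/\eta$ is a square, $(\alpha/\eta)^\lambda\equiv1\pmod{g^s}$. Hence
\begin{equation}\label{closure}
a'\in\eta^\lambda W=\eta W .
\end{equation}
Put $x=(a'-a)/c\in N\Z$. The first column of $u_+(x)\gamma$ is $(a',c)$.

\emph{Step 4: the lower left entry.}
The integer $-g$ is a primitive root modulo $a'$. So there are infinitely many $n\ge1$ with $r(-g)^n\equiv c_1\pmod{a'}$. This congruence also holds modulo $N$, and $N$ is prime to $a'$. Fix such an $n$, and put
\[
c'=mr(-g)^n,\qquad y=(c'-c)/a'\in N\Z .
\]
The first column of $\gamma'=u_-(y)u_+(x)\gamma$ is $(a',c')$.

\emph{Step 5: the trace.}
By \eqref{closure} there are infinitely many positive $k\equiv1\pmod L$ with $\eta^k\equiv a'\pmod{g^n\Z_g}$. For such $k$ we have $\Nm\eta^k=\det\gamma'$ and $\eta^k\equiv\eta\pmod{N^2r}$. Therefore $f_{\eta^k}(a')\equiv0\pmod{rg^n}$. If $d'$ is the lower right entry of $\gamma'$, then $a'd'\equiv\Nm\eta^k\pmod{c'}$, so
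\[
a'(\tr\gamma'-\Tr\eta^k)\equiv f_{\eta^k}(a')\equiv0\pmod{rg^n}.
\]
By Lemma~\ref{inv} we also have
\[
\tr\gamma'\equiv\tr\gamma\equiv\Tr\eta\equiv\Tr\eta^k\pmod{Nm}.
\]
Since $rg^n$ is prime to $a'$ and to $N$, it follows that $z=(\Tr\eta^k-\tr\gamma')/c'$ lies in $N\Z$. The matrix $\gamma'u_+(z)$ has characteristic polynomial $f_{\eta^k}$, so it is unital.

Finally suppose that $\gamma'u_+(z)=\pm\delta^j$ with $j\ge2$. Let $\xi,\xi'$ be the eigenvalues of $\delta$, with $|\xi|>1$. By the Cayley--Hamilton theorem, $c'$ is a multiple of the integer $(\xi^j-\xi'^j)/(\xi-\xi')$. Hence
\[
|c'|\ge\frac{|\xi|^j-1}{|\xi|+1}\ge|\xi|^{j/2}-1 .
\]
But $|\xi|^j=\max(|\eta|^k,|\eta|^{-k})$, and $c'$ does not depend on $k$. So $\gamma'u_+(z)$ is primitive for all large $k$.
\end{proof}

\begin{theorem}\label{LG}
For $N\ge1$ and $\gamma\in\GL_2(\Z)$ the following are equivalent.
\begin{enumerate}
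\item $\gamma$ is $N$-admissible.
\item $\gamma\Gamma(N)$ contains a unital matrix.
\item $\gamma U(N)$ contains primitive unital matrices with arbitrarily large $|\tr|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Unital matrices are $N$-admissible, so (ii) implies (i) by Lemma~\ref{inv}. Conditions (i) and (iii) are unchanged if $\gamma$ is conjugated or is multiplied by an element of $U(N)$. So by Lemma~\ref{reduce} we may assume that $\gamma$ is $N$-reduced. Then (i) implies (iii) by Theorem~\ref{key} and the normality of $U(N)$.
\end{proof}

\section{The image of \texorpdfstring{$\psi_\Gamma$}{psi} for subgroups of finite index}\label{image}

The following theorem applies to every subgroup of finite index in $\GL_2(\Z)$. The subgroups of $\GL_2(\Q)$ in \cite[Theorem 9.3]{AY} stabilize a lattice, so up to conjugacy they are covered as well.

\begin{theorem}\label{main}
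Let $U(N)\subset\Gamma\subset\GL_2(\Z)$, and let $R$ be any commutative ring.
\begin{enumerate}
\item The group $\tK(\Gamma,E)$ is generated by the $N$-admissible elements of $\Gamma$. It contains $\Gamma\cap\Gamma(N)$. If $\bar\Gamma$ denotes the congruence subgroup $\Gamma\,\Gamma(N)$, then
\[
\Gamma/\tK(\Gamma,E)\simeq\bar\Gamma/\tK(\bar\Gamma,E).
\]
\item Let $G$ be the quotient of the finite group $\Gamma/(\Gamma\cap\Gamma(N))$ by the subgroup generated by the $N$-admissible elements of $\Gamma$ and the elements of $\Gamma$ with trace $0$ and determinant $-1$. The cokernel of $\psi_{\Gamma,E}$ is isomorphic to $G^\ab\otimes R$.
\item The classes $z_\beta$, for $\beta\in E\setminus\Q$, are exactly the classes $[e,\gamma e]_\Gamma$ with $\gamma\in\Gamma$ $N$-admissible. Each of them arises from infinitely many $\Gamma$-orbits of $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every unipotent element of $\Gamma(N)$ is conjugate in $\GL_2(\Z)$ to some $u_+(x)$ with $x\in N\Z$. Applying Lemma~\ref{unip} to the conjugates of $\Gamma$ gives $U(N)\subset\tK(\Gamma,E)$. If $\gamma\in\Gamma$ is $N$-admissible, Theorem~\ref{LG} gives $\theta\in U(N)$ such that $\gamma\theta$ is unital. As $\gamma\theta\in\Gamma$, we get $\gamma\in\tK(\Gamma,E)$. Conversely, unital elements are $N$-admissible. By Lemma~\ref{inv}, admissibility depends only on the coset modulo $\Gamma(N)$, and every element of $\Gamma(N)$ is admissible. Since $\Gamma/(\Gamma\cap\Gamma(N))=\bar\Gamma/\Gamma(N)$, this proves (i).

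An element of $\GL_2(\Z)$ has a rational fixed point if and only if its eigenvalues lie in $\{\pm1\}$. If the two eigenvalues are equal, the element is $N$-admissible with $\eta=\pm1$. Otherwise it has trace $0$ and determinant $-1$. So (ii) follows from (i) and Lemma~\ref{coker}.

For (iii), each $\gamma_\beta$ is $N$-admissible. Conversely, let $\gamma\in\Gamma$ be $N$-admissible. Take a primitive unital $\delta\in\gamma U(N)$, and let $\beta$ be its attracting fixed point. Then $\delta=\pm\gamma_\beta$. The homomorphism $\Psi$ vanishes on $U(N)\subset\cP(\Gamma)$, so $z_\beta=\Psi(\delta)=\Psi(\gamma)$. Different values of $|\tr\delta|$ give inequivalent points $\beta$.
\end{proof}

\section{The groups \texorpdfstring{$\Gamma(N)$, $\Gamma_1(N)$ and $\Gamma_0(N)$}{Gamma(N), Gamma1(N) and Gamma0(N)}}\label{standard}

As in \cite{AY}, let $\Gamma_0(N)^\pm$ consist of the matrices in $\GL_2(\Z)$ with $N\mid c$. Let $\Gamma_1(N)^\pm$ be its subgroup defined by $a\equiv\pm1\pmod N$.

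\begin{corollary}\label{gamma1}
The groups $\Gamma(N)$ and $\Gamma_1(N)$ are generated by their unital elements. If $\Gamma$ is $\Gamma(N)$, $\Gamma_1(N)$ or $\Gamma_1(N)^\pm$, then every element of $H_0^\cusp(\Gamma,\St(\Q^2;\Z))$ equals $z_\beta$ for some $\beta\in E\setminus\Q$.
\end{corollary}

\begin{proof}
Every element of $\Gamma_1(N)$ lies in some coset $u_+(b)\Gamma(N)$, so it is $N$-admissible. Every element of $\Gamma_1(N)^\pm$ is an element of $\Gamma_1(N)$ times a diagonal matrix, and $\Psi$ kills diagonal matrices. Apply Theorem~\ref{main} and Lemma~\ref{coker}.
\end{proof}

For $N\ge3$, the quotient $\Gamma(N)/U(N)$ is the fundamental group of the compact curve $X(N)$. So Theorem~\ref{LG} also shows that every free homotopy class of loops on $X(N)$ contains infinitely many toral cycles of $E$.

Let $A\subset(\Z/N\Z)^\times$ be generated by the roots modulo $N$ of all the polynomials $f_\eta$. Let $A^*$ be generated by the roots of those $f_\eta$ with $\Nm\eta=1$. In the notation of \cite{AY}, $A/\{\pm1\}=A_E(N)$ and $A^*=A_E(N)^*$. Let $T$ be the group of square roots of $1$ in $(\Z/N\Z)^\times$, and let $\pi(\gamma)=a\bmod N$ for $\gamma\in\Gamma_0(N)^\pm$.

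\begin{theorem}\label{gamma0}
We have $\tK(\Gamma_0(N),E)=\Gamma_0(N)\cap\pi^{-1}(A^*)$. The cokernels of $\psi_{\Gamma_0(N),E}$ and $\psi_{\Gamma_0(N)^\pm,E}$ are respectively
\[
\bigl((\Z/N\Z)^\times/A^*\bigr)\otimes R\qquad\text{and}\qquad\bigl((\Z/N\Z)^\times/AT\bigr)\otimes R .
\]
\end{theorem}

\begin{proof}
The map $\pi$ is a homomorphism, and it is surjective on $\Gamma_0(N)$. Its kernel on $\Gamma_0(N)$ is $\Gamma_1(N)$, which lies in $\tK(\Gamma_0(N),E)$ by Corollary~\ref{gamma1}. Its kernel on $\Gamma_0(N)^\pm$ is generated by $\Gamma_1(N)$ and $\diag(1,-1)$, and the latter has a rational fixed point.

The residue $\pi(\gamma)$ is a root of the characteristic polynomial of $\gamma$. Conversely, if $f(X)=X^2-tX\pm1$ and $f(a)\equiv0\pmod N$, then
\[
\mat{a&-f(a)/N\\N&t-a}\in\Gamma_0(N)^\pm
\]
has characteristic polynomial $f$. For $f=f_\eta$ this matrix is $N$-admissible, and for $f=X^2-1$ it has a rational fixed point. So $\pi$ maps $\tK(\Gamma,E)$ onto $A^*$ for $\Gamma=\Gamma_0(N)$, and it maps $\cP(\Gamma)\tK(\Gamma,E)$ onto $AT$ for $\Gamma=\Gamma_0(N)^\pm$. In the first case $\cP(\Gamma)\subset\tK(\Gamma,E)$, by the proof of Theorem~\ref{main}(ii). Now apply Lemma~\ref{coker}.
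\end{proof}

\begin{remark}
Some cokernels tabulated in \cite[Section 15]{AY} are smaller than the upper bounds proved there. This is called \emph{shrinkage} in \cite{AY} and is left unexplained. It has two sources.

The first is the group $T$. For $\Gamma_0(285)^\pm$ and $E=\Q(\sqrt{14})$, it reduces the bound $C_2\times C_{36}$ to the tabulated group $C_{18}$.

The second is that the computation in \cite[Section 13]{AY} discards unorientable edges. An element $\gamma\in\Gamma$ of order $4$ reverses an edge $[v,w]$ of the Farey tessellation. The class $[v,w]_\Gamma=\Psi(\gamma)$ is then killed by $2$, but it need not be zero. For example, Lemma~\ref{coker} shows that $H_0^\cusp(\Gamma_0(13),\St(\Q^2;\Z))$ maps onto $(\Z/13\Z)^\times/\{\pm1\}\simeq C_6$, whereas the table lists $C_3$. Discarding these classes divides the groups in Theorem~\ref{gamma0} further, by the subgroup generated by the square roots of $-1$ modulo $N$. For $\Gamma_0(65)$ and $E=\Q(\sqrt7)$, this turns the true cokernel $C_2\times C_{12}$ into the tabulated group $C_6$.

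These two effects account for every row with shrinkage in the two printed tables.
\end{remark}

\section{Thin groups and toral periods of modular forms}\label{periods}

Theorem~\ref{key} uses only two cyclic unipotent groups, so it gives information about subgroups of infinite index.

\begin{theorem}\label{thin}
Suppose $\Gamma\subset\GL_2(\Z)$ contains two noncommuting unipotent matrices. Then $\tK(\Gamma,E)$ has finite index in $\Gamma$. In particular, for $R=\Z$ the cokernel of $\psi_{\Gamma,E}$ is finite.
\end{theorem}

\begin{proof}
Choose $h\in\GL_2(\Q)$ carrying the fixed points of the two matrices to $\infty$ and $0$. The group $\Gamma'=h\Gamma h^{-1}\cap\SL_2(\Z)$ has finite index in $h\Gamma h^{-1}$, and it contains $u_\pm(N)$ for some $N\ge2$. Let $\gamma\in\Gamma'\cap\Gamma(N)$. By Lemma~\ref{reduce} and Theorem~\ref{key}, some product
\begin{equation}\label{word}
u_-(y)\,u_+(x)\,u_-(y_0)\,\gamma\,u_+(z),\qquad y_0,x,y,z\in N\Z,
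\end{equation}
is unital. This product lies in $\Gamma'$, so Lemma~\ref{unip} gives $\gamma\in\tK(\Gamma',E)$. Thus $\tK(\Gamma',E)$ has finite index in $\Gamma'$. Conjugation by $h$ preserves the property of fixing a point of $E\setminus\Q$, so $\tK(\Gamma,E)$ has finite index in $\Gamma$. The last assertion follows from Lemma~\ref{coker}.
\end{proof}

Now fix $j\ge0$. Let $V$ be the space of complex binary forms of degree $2j$, with the action $(hP)(v)=P(h^{-1}v)$ of $\SL_2(\C)$. The quadratic form $Q_h(v)=\det(v,hv)$ is fixed by $h$. So each $\gamma\in\Gamma\subset\SL_2(\Z)$ defines a class $[\gamma]\otimes Q_\gamma^j\in H_1(\Gamma,V)$.

\begin{theorem}\label{weights}
Let $\Gamma$ have finite index in $\SL_2(\Z)$. The classes $[\gamma]\otimes Q_\gamma^j$ with $\gamma\in\Gamma$ unital span $H_1(\Gamma,V)$. Consequently, for every nonzero cusp form $f$ of weight $2j+2$ on $\Gamma$, there is a unital $\gamma\in\Gamma$ with
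\[
\int_\tau^{\gamma\tau}f(z)\,Q_\gamma(z,1)^j\,dz\ne0 ,
\]
where $\tau$ is any point of the upper half plane.
\end{theorem}

\begin{proof}
Let $\phi\colon\Gamma\to V^*$ be a cocycle with $\phi(\gamma)(Q_\gamma^j)=0$ for all unital $\gamma$. By duality it suffices to show that $\phi$ is a coboundary. The map $\rho(\gamma)=(\phi(\gamma),\gamma)$ is a homomorphism to the algebraic group $\mathcal G=V^*\rtimes\SL_2(\C)$. The formula $\Phi(w,h)=w(Q_h^j)$ defines a nonzero regular function on $\mathcal G$.

Choose $N\ge2$ with $U(N)\subset\Gamma$, and fix $\gamma\in\Gamma'=\Gamma\cap\Gamma(N)$. The elements $\rho(u_\pm(N))$ are unipotent. So the value of $\Phi\circ\rho$ on the product \eqref{word} is a polynomial in $y_0,x,y,z$. By Lemma~\ref{reduce} and Theorem~\ref{key}, this polynomial vanishes on a set in which each variable takes infinitely many values once the earlier ones are fixed. Hence it is identically zero, and in particular $\Phi(\rho(\gamma))=0$.

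The Zariski closure $\mathcal G'$ of $\rho(\Gamma')$ is therefore a proper subgroup of $\mathcal G$, and it maps onto $\SL_2(\C)$. Thus $\mathcal G'\cap V^*$ is a proper invariant subspace of the irreducible module $V^*$, so it is zero. It follows that $\mathcal G'$ is the graph of an algebraic cocycle of $\SL_2(\C)$. By complete reducibility this cocycle is a coboundary. So the class of $\phi$ vanishes on $\Gamma'$, and hence on $\Gamma$, since the index is finite.

For the last statement take $\phi(\gamma)(P)=\int_\tau^{\gamma\tau}f(z)P(z,1)\,dz$. By the Eichler--Shimura theorem \cite[Chapter 8]{S}, this cocycle is not a coboundary when $f\ne0$.
\end{proof}

\section{The cokernel of \texorpdfstring{$\psi_\Gamma$}{psi} over other number fields}\label{other}

Let $E/F$ be a quadratic extension of number fields, and put $\cO=\cO_F$. Recall that $E/F$ is a CM extension if $F$ is totally real and $E$ is totally imaginary. We use the notation of Section~\ref{prelim}, and we call a matrix unital if it has a fixed point in $\Omega$.

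\begin{theorem}\label{fields}
Let $\Gamma$ have finite index in $\SL_2(\cO)$. If $E/F$ is not a CM extension, then $\tK(\Gamma,E)$ has finite index in $\Gamma$, and for $R=\Z$ the cokernel of $\psi_{\Gamma,E}$ is finite. If $E/F$ is a CM extension and $\Gamma$ is torsion-free, then $\tK(\Gamma,E)$ is trivial.
\end{theorem}

The main case is that of imaginary quadratic $F$. There the following lemma replaces Step~2 in the proof of Theorem~\ref{key}. Primes are chosen in a similar way in \cite{BMS,MRS}.

\begin{lemma}\label{cheb}
Let $F$ be imaginary quadratic, let $\mu=|\cO^\times|$, and let $L\ge1$. Suppose that the norm of $\alpha\in\cO$ is a prime $q$, sufficiently large in terms of $E$ and $L$. Suppose also that $\alpha$ is a $\mu$-th power in the completions of $F$ at the primes dividing $\mu$. Then there are infinitely many $h\in\cO$ of prime norm such that
\begin{enumerate}
\item the ideal $(h)$ splits in $E$;
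\item $h$ generates the group of $\mu$-th powers in $(\cO/\alpha^\lambda)^\times$ for every $\lambda\ge1$;
\item the order of $\alpha$ modulo $h$ is prime to $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the Hilbert class field of $F$, and let $B_\alpha$ be the ray class field modulo $\alpha^2$. Choose a multiple $w$ of $\mu$ such that $\Q(\zeta_w)$ contains the maximal subfield of $EB$ that is abelian over $\Q$. Put
\[
F_0=EB(\zeta_w),\qquad F_1=EB(\zeta_{wL}),\qquad F_2=F_1B_\alpha .
\]
These fields are abelian over $F$. We take $q$ so large that it is prime to $wL$ and unramified in $F_1$.

Since $w$ is even, there is an integer $i$ such that $i$ and $1+wi$ are both prime to $L$. By the choice of $w$, there is an automorphism $\sigma$ of $F_1$ over $F_0$ with $\sigma(\zeta_{wL})=\zeta_{wL}^{1+wi}$. Let $h_0\in\cO$ be the $\mu$-th power of a primitive root modulo $\alpha^2$. The extension $B_\alpha/B$ is totally ramified above $\alpha$, so $F_1\cap B_\alpha=B$. We can therefore extend $\sigma$ to $F_2$ so that it acts on $B_\alpha$ as the Artin symbol of $(h_0)$.

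We claim that $\sigma$ extends to an automorphism of $F_2(\alpha^{1/w})$ fixing $\alpha^{1/w}$. By Kummer theory, $F_2\cap F_0(\alpha^{1/w})=F_0(\alpha^{1/d})$ for some $d\mid w$. The field $F(\alpha^{1/d})$ lies in $F_2$, so it is Galois over $F$ and contains $\zeta_d$. It is totally ramified at $\alpha$, while $F(\zeta_d)$ is unramified there. Hence $\zeta_d\in F$ and $d\mid\mu$. By the hypothesis on $\alpha$, the extension $F(\alpha^{1/\mu})/F$ is ramified only at $\alpha$, and tamely, so it lies in $B_\alpha$. As $\sigma$ is a $\mu$-th power on $B_\alpha$, it fixes $\alpha^{1/\mu}$. Thus $\sigma$ is trivial on $F_0(\alpha^{1/d})$, which proves the claim.

By Chebotarev's theorem, infinitely many primes of $F$ of degree one have $\sigma$ as a Frobenius element in $F_2(\alpha^{1/w})$. Such a prime splits in $E$ and has a generator $h\equiv h_0\pmod{\alpha^2}$. This gives (i), and it gives (ii) because $\cO/\alpha^\lambda\simeq\Z/q^\lambda\Z$. The norm $g$ of $h$ is congruent to $1+wi$ modulo $wL$, and $\alpha$ is a $w$-th power modulo $h$. So the order of $\alpha$ divides $(g-1)/w$, which is congruent to $i$ modulo $L$. This gives (iii).
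\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
A unital element is diagonalizable over $E$, and its eigenvalues are units of relative norm $1$. In a CM extension these are roots of unity, which proves the last assertion.

Otherwise Dirichlet's unit theorem gives a unit $\eta$ of infinite order and relative norm $1$. No nonzero power of $\eta$ lies in $F$. Some power of the companion matrix of $\eta$ lies in $\Gamma$, so $\tK(\Gamma,E)$ is an infinite normal subgroup. If $F$ has at least two infinite places, then $\Gamma$ is an irreducible lattice of higher rank. By Margulis's theorem \cite[Chapter IV]{M}, every infinite normal subgroup of $\Gamma$ then has finite index. The case $F=\Q$ is Theorem~\ref{main}. By Lemma~\ref{coker}, it remains to prove that the index is finite when $F$ is imaginary quadratic.

We use Kubota's theorem \cite{Ku}, \cite[Section 6]{BMS}: for sufficiently divisible $N$, the power residue symbol $\kappa(\gamma)=(c/a)_\mu$, taken to be $1$ if $c=0$, is a homomorphism from the principal congruence subgroup $\Gamma(N)\subset\SL_2(\cO)$ to $\cO^\times$. Choose such an $N$ that is the $\mu$-th power of a rational integer and satisfies $u_\pm(N\cO)\subset\Gamma$. We also require every element congruent to $1$ modulo $N$ to be a local $\mu$-th power at the primes dividing $\mu$. The proof of Lemma~\ref{unip} applies with $\cO$ in place of $\Z$, so $u_\pm(N\cO)\subset\tK(\Gamma,E)$. These unipotent matrices also lie in $\ker\kappa$. We will show that
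\[
\Gamma\cap\ker\kappa\subset\tK(\Gamma,E).
\]

Let $\gamma\in\Gamma\cap\ker\kappa$. After multiplying by $u_-(N)$ if necessary, we may write $c=Nc_1$ with $c_1\ne0$. Put $L=|(\cO/Nc)^\times|$, and choose $\alpha\equiv a\pmod{Nc}$ of large prime norm. Then $(\alpha,c)$ is the first column of an element of $u_+(N\cO)\gamma$, so $(c/\alpha)_\mu=1$. Since $N$ is a $\mu$-th power, $c_1$ is a $\mu$-th power modulo $\alpha$, and hence modulo every power of $\alpha$.

Take $h$ as in Lemma~\ref{cheb}, with large prime norm $g$, and embed $\cO_E$ in the completion $\Z_g$ of $\cO$ at $h$. After replacing $\eta$ by a power, we may assume $\eta\equiv1\pmod{N^2}$. The closure of $\langle\eta\rangle$ in $\Z_g^\times$ contains $1+g^s\Z_g$ for some $s\ge1$. By Lemma~\ref{cheb}(iii), and since $g\nmid L$, there is a positive $\lambda\equiv1\pmod L$ with $\alpha^\lambda\equiv1\pmod{h^s}$. By Lemma~\ref{cheb}(ii), there is $n\ge1$ with $h^n\equiv c_1\pmod{\alpha^\lambda}$. So for suitable $x,y\in N\cO$, the matrix $\gamma'=u_-(y)u_+(x)\gamma$ has first column $(\alpha^\lambda,Nh^n)$.

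Choose $k\ge1$ with $\eta^k\equiv\alpha^\lambda\pmod{g^n\Z_g}$. As in Step~5 of the proof of Theorem~\ref{key}, we have $\tr\gamma'\equiv\eta^k+\eta^{-k}\pmod{h^n}$. Both sides are congruent to $2$ modulo $N^2$. Hence $\gamma'u_+(z)$ has trace $\eta^k+\eta^{-k}$ for some $z\in N\cO$. This matrix is unital, and so $\gamma\in\tK(\Gamma,E)$.
\end{proof}

\end{document}
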